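\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rg}{\mathring r}
\newcommand{\rp}{\dot r}
\newcommand{\zg}{\mathring z}
\newcommand{\zp}{\dot z}
\newcommand{\Gibbs}{\mathcal G_{\zg,\zp}}
\DeclareMathOperator{\dist}{dist}

\title{A short construction of the infinite Asakura--Oosawa diffusion}
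\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fradon and Zass proved that the reflected SDE for infinitely many Brownian hard spheres in a bath of penetrable Brownian particles has a unique strong solution from almost every configuration of any Gibbs measure, at all activities, and that the Gibbs measure is reversible. We give a short proof. One Peierls estimate, applied to finite subsets of the initial configuration evolving on their own, shows that the system splits into finite clusters over a time interval of fixed length. The solution is then built, and reversed in time, cluster by cluster. No penalised dynamics and no approximation of the Gibbs measure are needed.
\end{abstract}

\section{Introduction}

The Asakura--Oosawa (AO) model~\cite{AO54,Vr76} describes a colloidal suspension by two kinds of balls: large hard \emph{spheres}, and small \emph{particles} that may overlap one another but not the spheres. In its dynamical version, infinitely many balls of each kind perform Brownian motions and are reflected at collisions. The difficulty in constructing this dynamics is that a sequence of collisions might carry an influence in from infinity in finite time.

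\medbreak

For finitely many balls, the dynamics is covered by the theory of Y.~Saisho and H.~Tanaka \cite{ST86,Sai87,ST87}, whose geometric hypotheses can be checked with a criterion of M.~Fradon \cite{Fra10,Fra13}. Infinite systems of identical balls were constructed by H.~Tanemura~\cite{Tan96}. Smooth interactions were added in~\cite{FRT00} and, by way of Dirichlet forms, in~\cite{Tan22}. The AO dynamics was obtained in~\cite{FKRZ24} for finitely many spheres, and by M.~Fradon and A.~Zass~\cite{FZ25} for infinitely many.

The proof in~\cite{FZ25} confines the balls of a large region by a potential tailored to the configuration outside. It compares the resulting process in total variation with a reversible one, and bounds the probabilities of long chains and of fast balls for the latter. Convergence is then obtained through nested regions, with a time step that shrinks as the region grows.

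Our aim is to prove the same theorem without this apparatus. The observation that makes this possible is that a collision cluster moves as if no other ball existed. Large clusters can therefore be excluded by counting the finite subsets of the initial configuration that \emph{would} form one if they were left alone. This count involves only finite systems in the whole space, started from Lebesgue measure, and these are exactly reversible.

\medbreak

Several ingredients are borrowed. As in~\cite{FKRZ24,FZ25}, we remove the local times by the forward--backward decomposition of T.~Lyons and W.~Zheng~\cite{LZ88}. As in~\cite{FZ25}, we use that a near-contact confines a ball to a thin shell. Splitting an infinite system into finite clusters for a short time is Ya.\,G.~Sinai's approach to Newtonian dynamics~\cite{Sin74}; see~\cite{BGSS22} for clusters of trajectories treated as a hard-core gas. Our comparison of two solutions is a form of disagreement percolation~\cite{vdB93}, and the reversal of finitely many clusters is akin to a move in a cluster algorithm~\cite{DK95}.

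Section~\ref{sec:finite} collects what we need about finite systems. Section~\ref{sec:conv} proves the theorem, with three auxiliary arguments left to the appendix. The further results of~\cite{FZ25}, on the depletion interaction, are not discussed.

\subsection{Allowed configurations}

Let $d\ge2$ and $0<\rp<\rg$. We use a single countable set of labels for all balls. Ball $i$ has centre $x_i\in\R^d$ and radius $r_i$, equal to $\rg$ for a sphere and to $\rp$ for a particle. Two distinct balls \emph{interact} unless both are particles, and we then put $r_{ij}=r_i+r_j$. The set $\D$ of \emph{allowed configurations} consists of the locally finite two-type configurations with $|x_i-x_j|\ge r_{ij}$ for all interacting pairs. We write $B(x,R)$ for the open ball with centre $x$ and radius $R$.

\subsection{The dynamics}

Fix $\dot\sigma>0$, and let $\sigma_i=1$ for a sphere and $\sigma_i=\dot\sigma$ for a particle. Let $(W_i)$ be independent standard Brownian motions in $\R^d$, defined on $(\Omega,\mathcal F,P)$. Given an initial configuration $\bx\in\D$, the \emph{free path} of ball $i$ is $w_i=x_i+\sigma_iW_i$. The equation of~\cite{FZ25} asks for continuous paths $X_i$ such that
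\begin{equation}\label{eq:S}\tag{$\mathcal S_\infty$}
\begin{cases}
\displaystyle X_i(t)=w_i(t)+\sigma_i^2\sum_j\int_0^t(X_i-X_j)(s)\,dL_{ij}(s),\\[3mm]
\displaystyle |X_i(t)-X_j(t)|\ge r_{ij},\qquad \int_0^t\un_{|X_i(s)-X_j(s)|\ne r_{ij}}\,dL_{ij}(s)=0 .
\end{cases}
\end{equation}
Here $j$ ranges over the balls that interact with $i$. The \emph{local times} $L_{ij}=L_{ji}$ are continuous, non-decreasing and start at $0$. A solution is \emph{strong} if it is adapted to the completed filtration of $(W_i)$. We also read~\eqref{eq:S} as a deterministic equation, for any finite or infinite family of continuous free paths and on any time interval.

\subsection{Main result}

\begin{definition}
A probability measure $\mu$ on $\D$ is a \emph{Gibbs measure} with activities $\zg,\zp>0$, written $\mu\in\Gibbs$, if the following holds for every bounded Borel set $\Lambda$. Given the configuration outside $\Lambda$, the spheres and particles in $\Lambda$ are independent Poisson processes of intensities $\zg$ and $\zp$, conditioned on the whole configuration being allowed.
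\end{definition}

As in the earlier works, uniqueness refers to a class of regular paths. We treat two classes: the one that our construction produces, and the one used in~\cite{FZ25}, which goes back to~\cite{Tan96}.

\begin{definition}[Clusters]
Two interacting balls are \emph{linked} over a compact time interval $I$ if $|X_i(s)-X_j(t)|\le r_{ij}$ for some $s,t\in I$, not necessarily equal. The \emph{clusters} over $I$ are the connected components of this graph. A solution on $\R_+$ has \emph{finite clusters} if, for every $T$, all clusters over all sufficiently short subintervals of $[0,T]$ are finite.
\end{definition}

\begin{definition}[Shielded solutions]\label{def:shield}
A solution $Y$ on $[0,T]$ is \emph{shielded} if there are $\eps>0$ and an integer $p\ge1$ with the following property. For infinitely many integers $m$, there are times $0=t_0<\dots<t_n=T$ with $t_{k+1}-t_k\le1/m$, and sets
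\[
B(0,m)\subset C_{n-1}\subset\dots\subset C_0\subset B(0,m^p),
\]
such that $C_k$ contains the $\eps$-neighbourhood of $C_{k+1}$, and $\dist(Y_i(t),\partial C_k)>r_i+\eps$ for all $i$ and all $t\in[t_k,t_{k+1}]$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\zg,\zp>0$ and $\mu\in\Gibbs$. For $\mu$-almost every $\bx$, equation~\eqref{eq:S} has a $\D$-valued strong solution $X$ on $\R_+$ that starts from $\bx$ and has finite clusters. Almost surely, any solution with the same free paths coincides with $X$, local times included, provided it has finite clusters or is shielded. If the initial condition has law $\mu$ and is independent of $(W_i)$, the process of configurations is time-reversible.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.3]{FZ25}. Uniqueness there means that the constructed solution coincides with any solution in the class of \cite[Remark~3.10]{FZ25}, and such solutions are shielded (replace the parameters $\eps,p$ of that remark by $\eps/4,\,p+1$). We do not assert that $X$ itself is shielded. Since $\partial C_0$ has to avoid the particles too, no solution is shielded when the overlapping particles of $\bx$ percolate. The class of solutions with finite clusters contains $X$ at all activities.
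\end{remark}

\subsection{Strategy of proof}

We work on an interval $[0,\delta]$, with $\delta$ small but fixed. Call a finite set of balls \emph{crowded} if, when it evolves alone, each of its balls is linked to another one.

\medbreak
\textbf{Step 1: Finite systems.} The expected number of subsets of a Gibbs configuration with a given property is at most the measure of this property under a reference measure $\nu$ built from Lebesgue measure. Time reversal of the finite dynamics preserves $\nu$ (Section~\ref{sec:finite}).

\medbreak
\textbf{Step 2: Pathwise convergence.} Two solutions can differ at a ball only if their clusters, taken together, connect it to distant balls. Two crowded sets then sweep out a large connected region. If there is no such region, the finite systems stabilise and their limit is the only solution with finite clusters (Section~\ref{sec:pathwise}).

\medbreak
\textbf{Step 3: Crowded sets are rare.} To sweep out a large region, a crowded set needs many near-contacts or many large Brownian increments, forward or backward in time. The cost is exponential in the size of the region, at a rate as large as we wish (Section~\ref{sec:peierls}).

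\medbreak
\textbf{Step 4: Reversibility and iteration.} Links depend only on the ranges of the paths. Hence the clusters that visit a bounded set can be reversed in time without changing their law. So $\mu$ is reversible, and the construction can be repeated (Sections~\ref{sec:rev} and~\ref{sec:iterate}).

\medbreak
Shielded solutions play no part in these steps. They are identified with $X$ in Section~\ref{sec:shield}.

\section{The approximating finite systems}\label{sec:finite}

The proof works for any positive values of the two diffusion coefficients. We may therefore rescale space so that $2\rg=1$, which gives $r_{ij}\le1$. Until Section~\ref{sec:iterate}, all paths, links and clusters refer to the interval $[0,\delta]$, where $0<\delta\le1$.

A \emph{path configuration} is a family of continuous paths, each carrying a type, whose starting points form an element of $\D$. Laws of path configurations are understood up to relabelling. We denote by $\Xi$ the random configuration of free paths obtained when $\bx$ has law $\mu$.

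\subsection{The reference measure}

Let $\lambda$ be the measure on typed paths under which the starting point has intensity $\zg\,dx$ for a sphere and $\zp\,dx$ for a particle, and the path is Brownian with the diffusion coefficient of its type. On finite path configurations, define
\[
\int F\,d\nu=\sum_{n\ge0}\frac1{n!}\int F(w_1,\dots,w_n)\,\un_\D\big(w_1(0),\dots,w_n(0)\big)\,\lambda(dw_1)\cdots\lambda(dw_n).
\]
The Gibbs property is used only through the Georgii--Nguyen--Zessin identity~\cite{Geo76,NZ79}: for measurable $F\ge0$,
\begin{equation}\label{eq:GNZ}
\E\sum_{\eta\subset\Xi\text{ finite}}F(\eta,\Xi\setminus\eta)=\int\E\Big[F(\eta,\Xi)\,\un_\D\big(\eta(0)\cup\Xi(0)\big)\Big]\,\nu(d\eta).
\end{equation}
To check it, let $F$ vanish unless all paths of $\eta$ start in a bounded set $\Lambda$, and condition on the paths starting outside $\Lambda$. The identity is then Mecke's formula for a Poisson process \cite[Theorem~4.4]{LP17}, because a subset of an allowed configuration is allowed. Finally let $\Lambda\uparrow\R^d$. In particular, for any measurable set $\mathcal A$,
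\begin{equation}\label{eq:first}
\E\,\sharp\{\eta\subset\Xi\text{ finite}:\eta\in\mathcal A\}\le\nu(\mathcal A).
\end{equation}

\subsection{The finite dynamics and its time reversal}

The following is classical. The precise result that we cite is stated, and its hypotheses are checked, in Appendix~\ref{app:finite}.

\begin{proposition}\label{prop:finite}
For every finite configuration $\eta$ of free paths, \eqref{eq:S} has a solution. Its paths $X(\eta)$ are unique and depend on $\eta$ in a continuous and non-anticipating way. The image of $\nu$ under $\eta\mapsto X(\eta)$ is invariant under the time reversal $\widehat X(t)=X(\delta-t)$.
\end{proposition}

Call $\eta$ \emph{regular} if the local times of $X(\eta)$ are unique and are given by
\begin{equation}\label{eq:occ}
L_{ij}(t)=\lim_{h\downarrow0}\frac1{2r_{ij}h}\int_0^t\un_{|X_i(s)-X_j(s)|<r_{ij}+h}\,ds,\qquad t\in[0,\delta].
\end{equation}
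The next lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:regular}
$\nu$-almost every $\eta$ is regular.
\end{lemma}

Let $X=X(\eta)$ and $R_i=X_i-w_i$. The reversed paths $\widehat X$ solve~\eqref{eq:S} with local times $L_{ij}(\delta)-L_{ij}(\delta-t)$ and free paths
\[
w_i^*(t)=X_i(\delta-t)+R_i(\delta-t)-R_i(\delta).
\]
We write $\eta^*=(w_i^*)$. This definition gives the Lyons--Zheng decomposition
\begin{equation}\label{eq:LZ}
2X_i(t)=w_i(t)+w_i^*(\delta-t)+R_i(\delta).
\end{equation}
For regular $\eta$, formulas~\eqref{eq:occ} and~\eqref{eq:S} express the free paths as a measurable function of the solution, say $\eta=\Phi(X)$. Applied to $\widehat X$, formula~\eqref{eq:occ} yields the reversed local times, so $\eta^*=\Phi(\widehat X)$. By Proposition~\ref{prop:finite},
\begin{equation}\label{eq:star}
\text{the map }\eta\mapsto\eta^*\text{ preserves }\nu .
\end{equation}

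\section{Convergence of the finite systems}\label{sec:conv}

The \emph{cell} of $x\in\R^d$ is $\lfloor x\rfloor\in\Z^d$, with integer parts taken coordinatewise. Two cells are adjacent if their $\ell^\infty$ distance is $1$, and $|A|$ is the cardinality of $A\subset\Z^d$. We shall repeatedly use two elementary facts.
\begin{itemize}
\item A union of clusters of a solution is a solution for its own free paths, since unlinked balls never touch. Conversely, two solutions with no link between them form a solution together.
\item The cells visited by a cluster form a connected set, since paths are continuous and $r_{ij}\le1$.
\end{itemize}

\begin{definition}[Crowded sets]
A finite configuration $\eta$ of free paths is \emph{crowded} if no cluster of $X(\eta)$ is a single ball. Its \emph{footprint} $A(\eta)$ is the set of cells visited by $X(\eta)$. The empty configuration is crowded.
\end{definition}

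Let $\|f\|$ denote the $\frac13$-H\"older seminorm of a path $f$ on $[0,\delta]$.

\begin{definition}[Good configurations]
A configuration $\xi=(w_i)$ of free paths is \emph{good} if:
\begin{itemize}
\item[(G1)] for each cell $u$ there is $n_u<\infty$ such that, whenever $\eta,\eta'\subset\xi$ are crowded and $A(\eta)\cup A(\eta')$ is connected and contains $u$, this union has at most $n_u$ cells;
\item[(G2)] for each $\gamma>0$, all but finitely many $i$ satisfy $\|w_i\|\le|w_i(0)|^\gamma$;
\item[(G3)] every finite subset of $\xi$ is regular.
\end{itemize}
\end{definition}

Every subset of a good configuration is good. The construction rests on a deterministic and a probabilistic statement.

\begin{proposition}\label{prop:det}
For good $\xi$, equation~\eqref{eq:S} has exactly one solution $X(\xi)$ on $[0,\delta]$ whose clusters are all finite. Only finitely many of its paths visit any bounded set. If $\xi_n$ consists of the free paths starting in $B(0,n)$, then for each $i$ we have $X_i(\xi)=X_i(\xi_n)$ for all large $n$.
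\end{proposition}

\begin{proposition}\label{prop:good}
There is $\delta_0\in(0,1]$, not depending on the choice of $\mu\in\Gibbs$, such that $\Xi$ is almost surely good for every $\delta\le\delta_0$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:det}: pathwise convergence}\label{sec:pathwise}

Fix a ball $i$, starting in the cell $u$. Let $V_i$ be the finite set of balls whose starting cell is within $\ell^\infty$ distance $n_u$ of $u$. Let $Y$ and $Y'$ be solutions with finite clusters for two subsets of $\xi$, finite or infinite, that both contain the balls of $V_i$. We claim that \emph{ball $i$ has the same path and the same cluster in $Y$ and in $Y'$}.

Join two balls if they are linked in $Y$ or in $Y'$, and let $U$ be the component of $i$ in this graph. Given $j\in U\setminus\{i\}$, choose a chain of edges from $i$ to $j$. Let $\eta$ consist of the free paths of those clusters of $Y$ that contain an edge of the chain, and define $\eta'$ from $Y'$ in the same way. Both sets are finite and crowded, and $X(\eta)$, $X(\eta')$ are restrictions of $Y$, $Y'$. Each of the chosen clusters visits a connected set of cells. Clusters containing consecutive edges share a ball, so both visit its starting cell. Thus $A(\eta)\cup A(\eta')$ is connected and contains the starting cells of $i$ and $j$. By (G1), $j\in V_i$.

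Hence $U\subset V_i$. So $U$ is a finite union of clusters of $Y$, and also of $Y'$. By uniqueness in Proposition~\ref{prop:finite}, $Y$ and $Y'$ agree on $U$, which proves the claim.

Applied to the solutions $X(\xi_n)$, the claim shows that the path and the cluster of each ball are eventually constant in $n$. The limiting clusters are finite, mutually unlinked, and each solves its own finite system. Together they form a solution $X(\xi)$. Applied to two solutions for $\xi$ itself, the claim gives uniqueness of the paths. Uniqueness of the local times follows from (G3).

Finally, consider a ball that visits a given cell $u$. If its cluster has at least two balls, then it starts in a cell within distance $n_u$ of $u$, by (G1). Otherwise it follows its free path, and by (G2) with $\gamma=\frac12$ only finitely many free paths visit $u$. \qed

\subsection{Proof of Proposition~\ref{prop:good}: crowded sets are rare}\label{sec:peierls}

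The following estimate is the heart of the proof.

\begin{lemma}\label{lem:key}
For every $\theta\in(0,1)$ there is $\delta_0\in(0,1]$ such that, for all $\delta\le\delta_0$ and all finite $A\subset\Z^d$,
\[
\nu\big(\eta\text{ is crowded and }A(\eta)=A\big)\le2\,\theta^{|A|}.
\]
\end{lemma}

\begin{proof}
Let $\eps\in(0,\frac12]$, to be chosen below. For a path $f$, let $N(f)$ be the largest number of intervals $[s,t]\subset[0,\delta]$ with disjoint interiors and $|f(t)-f(s)|\ge\eps$. The range of $f$ is covered by $N(f)+1$ closed balls of radius $\eps$. By~\eqref{eq:LZ}, the paths of $X=X(\eta)$ satisfy
\begin{equation}\label{eq:N}
N(X_i)\le N(w_i)+N(w_i^*).
\end{equation}
Call an interacting pair \emph{close} if $r_{ij}\le|w_i(0)-w_j(0)|\le r_{ij}+2\eps$. Let $M(\eta)$ be the largest number of disjoint close pairs, and define the \emph{cost}
\[
b(\eta)=M(\eta)+\sum_iN(w_i).
\]

\emph{A large footprint has a large cost.} Let $\eta$ be crowded. Call ball $i$ fast if $N(X_i)\ge1$, and slow otherwise. For each fast ball, mark at most $2N(X_i)$ points so that its whole range lies within $\eps$ of the marks. Mark also the starting points of $M(\eta)$ disjoint close pairs.

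A slow ball $i$ is linked to some ball $j$. If $j$ is slow too, the pair is close, so by maximality $i$ or $j$ has a marked starting point. Thus, whether $j$ is fast or slow, the range of $X_i$ lies within $1+2\eps\le2$ of a mark. The points within distance $2$ of a mark occupy at most $5^d$ cells. With $c=4\cdot5^d$, we obtain from~\eqref{eq:N} that
\[
|A(\eta)|\le 2\cdot5^d\Big(M(\eta)+\sum_iN(X_i)\Big)\le c\,\max\{b(\eta),b(\eta^*)\}.
\]
Let $S_A$ be the set of finite path configurations with all starting cells in $A$. If $A(\eta)=A$, then $\eta$ and $\eta^*$ both lie in $S_A$. By~\eqref{eq:star} and Markov's inequality, for every $\beta>0$ the measure in the lemma is at most
\begin{equation}\label{eq:markov}
2\,\nu\big(\eta\in S_A,\ b(\eta)\ge|A|/c\big)\le2\,e^{-\beta|A|/c}\int_{S_A}e^{\beta b}\,d\nu .
\end{equation}

\emph{The exponential moment of the cost.} Put $z=\zg+\zp$. Let $v$ be the volume of the shell $\{1\le|x|\le1+2\eps\}$, and let $\kappa$ be the larger of the two values of $\E\,e^{\beta N(\sigma_iW_i)}$. Bound $e^{\beta M}$ by the sum of $e^{\beta k}$ over all $k\ge0$ and all families of $k$ disjoint close pairs. Among $2k+l$ labels there are $(2k+l)!/(2^kk!\,l!)$ families of $k$ disjoint pairs. Hence
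\begin{equation}\label{eq:moment}
\int_{S_A}e^{\beta b}\,d\nu\le\sum_{k,l\ge0}\frac{\big(e^\beta z^2\kappa^2v|A|\big)^k}{2^k\,k!}\,\frac{(z\kappa|A|)^l}{l!}
=\exp\Big(\big(\tfrac12e^\beta z^2\kappa^2v+z\kappa\big)|A|\Big).
\end{equation}

\emph{Choice of the constants.} First choose $\beta$ with $e^{1+2z-\beta/c}\le\theta$. Then choose $\eps$ with $2e^\beta z^2v\le1$. Let $q$ be the larger of the two probabilities $P(N(\sigma_iW_i)\ge1)$, which tends to $0$ with $\delta$. Restarting the Brownian motion each time its range reaches diameter $\eps$ shows that $P(N(\sigma_iW_i)\ge k)\le q^k$. So $\kappa\le\sum_{k\ge0}(e^\beta q)^k\le2$ for $\delta\le\delta_0$, if $\delta_0$ is small enough. The right side of~\eqref{eq:moment} is then at most $e^{(1+2z)|A|}$, and~\eqref{eq:markov} gives the result.
\end{proof}

Take $\theta=(4\cdot9^d)^{-2}$ and $\delta\le\delta_0$, and fix a cell $u$. A connected set of $n$ cells containing $u$ is the range of a walk from $u$ with $2n$ steps in $\{-1,0,1\}^d$, so there are at most $9^{dn}$ such sets. If one of them is the union of two footprints, then one of these footprints is among its $2^n$ subsets and has at least $n/2$ cells. By~\eqref{eq:first} and Lemma~\ref{lem:key}, the probability that some such set equals $A(\eta)\cup A(\eta')$, with $\eta,\eta'\subset\Xi$ crowded, is at most
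\[
9^{dn}\cdot2^n\cdot2\,\theta^{n/2}=2^{1-n}.
\]
The Borel--Cantelli lemma gives (G1).

By~\eqref{eq:first}, the expected number of exceptions in (G2) is at most $\lambda(|w(0)|<\|w\|^{1/\gamma})$. This is finite because $\|W_i\|$ has moments of all orders, and it suffices to consider rational $\gamma$. Finally, (G3) follows from~\eqref{eq:first} and Lemma~\ref{lem:regular}. \qed

\subsection{Reversibility under Gibbs measures}\label{sec:rev}

\begin{proposition}\label{prop:rev}
For $\delta\le\delta_0$, the path configurations $X(\Xi)$ and $\widehat X(\Xi)$ have the same law.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a closed ball. For a finite family of paths $Y$ and another family $Y'$, let $H(Y,Y')$ be the indicator that
\begin{itemize}
\item every cluster of $Y$ visits $\Lambda$,
\item no path of $Y'$ visits $\Lambda$, and
\item no path of $Y$ is linked to a path of $Y'$.
\end{itemize}
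Let $\xi$ be good and $\eta\subset\xi$ finite. Then $H(X(\eta),X(\xi\setminus\eta))=1$ if and only if the balls of $\eta$ make up the clusters of $X(\xi)$ that visit $\Lambda$. Indeed, under either condition, uniqueness in Proposition~\ref{prop:det} shows that $X(\xi)$ is the union of $X(\eta)$ and $X(\xi\setminus\eta)$. As only finitely many clusters visit $\Lambda$, there is exactly one such $\eta$.

Let $F\ge0$ be a measurable function that depends only on the paths visiting $\Lambda$. The indicator $\un_\D$ in~\eqref{eq:GNZ} equals $1$ whenever $H=1$, so
\[
\E\,F(X(\Xi))=\E\sum_{\eta\subset\Xi\text{ finite}}F(X(\eta))\,H\big(X(\eta),X(\Xi\setminus\eta)\big)=\int F(X(\eta))\,h(X(\eta))\,\nu(d\eta),
\]
where $h(Y)=\E\,H(Y,X(\Xi))$. The function $h$ depends only on the types and ranges of the paths of $Y$, so $h(\widehat Y)=h(Y)$. By Proposition~\ref{prop:finite}, the last integral is unchanged when $F$ is replaced by $Y\mapsto F(\widehat Y)$. Since $\Lambda$ is arbitrary, the two laws agree.
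\end{proof}

\subsection{The solution for all times}\label{sec:iterate}

Take a deterministic subdivision $0=t_0<t_1<\cdots\to\infty$ with steps at most $\delta_0$, and let $\bx$ have law $\mu$. Suppose that a strong solution has been built up to time $t_k$ and that its configuration at that time has law $\mu$. The free paths $X_i(t_k)+\sigma_i(W_i(t_k+\cdot)-W_i(t_k))$ then have the law of $\Xi$, with $\delta=t_{k+1}-t_k$. By Propositions~\ref{prop:det} and~\ref{prop:good}, there is almost surely exactly one extension to $[t_k,t_{k+1}]$ whose clusters over this interval are finite, and it is $\D$-valued. Its paths are adapted, as limits of finite solutions, and so are its local times, by~\eqref{eq:occ}. By Proposition~\ref{prop:rev}, its configuration at time $t_{k+1}$ again has law $\mu$. Induction and Fubini's theorem give a strong solution $X$ on $\R_+$ for $\mu$-almost every $\bx$.

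Clusters shrink when the time interval does. Two subdivisions therefore give almost surely the same solution, namely the one given by their common refinement. In particular, the clusters of $X$ are finite over each interval $[k\delta_0/2,\,k\delta_0/2+\delta_0]$, $k=0,1,\dots$, and hence over every interval of length at most $\delta_0/2$. If $Y$ is another solution with finite clusters and $T$ is an integer, then for large $m$ its clusters are finite over each $[k/m,(k+1)/m]\subset[0,T]$. So $Y=X$, outside one null set that accounts for these countably many subdivisions.

For $t\le\delta_0$, let $\Pi_t(\bx,\cdot)$ be the law of the configuration at time $t$. Using a subdivision in which $s$ and $s+t$ are consecutive, we see that the configuration at time $s+t$ has conditional law $\Pi_t(X(s),\cdot)$ given the past up to time $s$. By Proposition~\ref{prop:rev}, the measure $\mu(d\bx)\Pi_t(\bx,d\bx')$ is symmetric. Any finite set of times in $[0,T]$ can be enlarged to one with gaps at most $\delta_0$. Applying the symmetry to each gap shows that the configuration processes $X(\cdot)$ and $X(T-\cdot)$ have the same law on $[0,T]$.

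This proves Theorem~\ref{thm:main}, except for the assertion about shielded solutions.

\subsection{Uniqueness among shielded solutions}\label{sec:shield}

We show that the sets which shield another solution also separate the balls of $X$. This induction over nested sets follows the pattern of \cite{Tan96,FZ25}. It needs only the following consequence of~\eqref{eq:LZ} and (G2), proved in Appendix~\ref{app:modulus}.

\begin{lemma}\label{lem:modulus}
For $\mu$-almost every $\bx$, almost surely, the following holds for all $T,\eps>0$, all integers $p\ge1$, and all sufficiently large $m$. If $s,t\in[0,T]$, $|t-s|\le1/m$ and $|X_i(t)|\le m^p$, then $|X_i(t)-X_i(s)|\le\eps$.
\end{lemma}

Let $Y$ be shielded on $[0,T]$. Take $m\ge2$ as in Definition~\ref{def:shield}, so large that Lemma~\ref{lem:modulus} applies with exponent $p+1$. We prove by induction on $k<n$ that each ball $i$ satisfies one of the following:
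\begin{itemize}
\item[(a)] $X_i=Y_i$ on $[0,t_k]$;
\item[(b)] both $X_i(t_k)$ and $Y_i(t_k)$ are at distance more than $r_i+\eps$ from $C_k$.
\end{itemize}
For $k=0$, (a) holds. Assume the statement for $k$. At time $t_k$, the set $C_k$ then contains the same finite set $J_k$ of balls in both solutions, and these balls satisfy (a). Moreover, $\dist(X_i(t_k),\partial C_k)>r_i+\eps$ for every $i$. By Lemma~\ref{lem:modulus}, $\dist(X_i(t),\partial C_k)>r_i$ throughout $[t_k,t_{k+1}]$. So in neither solution does a ball cross $\partial C_k$, or touch a ball on the other side, during this interval.

By uniqueness for the finite system $J_k$, its balls satisfy $X_i=Y_i$ on $[0,t_{k+1}]$. At time $t_{k+1}$, every other ball is at distance more than $r_i$ from $C_k$ in both solutions. If $k+1<n$, it is therefore at distance more than $r_i+\eps$ from $C_{k+1}$. This completes the induction, and its last step shows that $X_i=Y_i$ on $[0,T]$ for $i\in J_{n-1}$.

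A given ball belongs to $J_{n-1}$ as soon as $m>|Y_i(T)|$. Hence all paths agree, and by (G3) so do the local times. The proof of Theorem~\ref{thm:main} is complete. \qed

\appendix
\section{Proofs of the auxiliary statements}

\subsection{Proof of Proposition~\ref{prop:finite}: the finite system}\label{app:finite}

We use the following finite-dimensional result.

\begin{theorem}[\cite{Sai87,ST87,Fra10,Fra13}]
Let $(f_e)$ be finitely many $C^2$ functions on a Euclidean space, with bounded second derivatives, such that $G=\bigcap_e\{f_e>0\}$ is non-empty and connected. Suppose there is $a>0$ such that each $x\in\partial G$ admits a unit vector $u$ with
\[
|\nabla f_e(x)|\ge a\quad\text{and}\quad u\cdot\nabla f_e(x)\ge a|\nabla f_e(x)|\qquad\text{whenever }f_e(x)=0 .
\]
Then for each continuous path $w$ starting in $\overline G$ there is a unique continuous $\overline G$-valued path of the form $X=w+\sum_e\int_0^\cdot\nabla f_e(X)\,dL_e$, where $L_e$ is continuous, non-decreasing and grows only when $f_e(X)=0$. The map $w\mapsto X$ is continuous and non-anticipating. If $w$ is a standard Brownian motion, then Lebesgue measure on $G$ is reversible for $X$.
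\end{theorem}

The hypotheses imply Saisho's conditions (A) and (B), and identify the inward normal cone as the cone generated by the gradients of the vanishing $f_e$; see \cite[Proposition~3.4]{Fra10} and the proof of \cite[Theorem~2.2]{Fra13}. The conclusions are then \cite[Theorem~4.1]{Sai87} and \cite[Theorem~1]{ST87}.

For $n$ balls of given types, apply the theorem in the coordinates $x_i/\sigma_i$ to the functions $f_{ij}=\frac12(|x_i-x_j|^2-r_{ij}^2)$. The equation becomes~\eqref{eq:S}. Dilating a configuration shows that $\overline G$ is the set of allowed positions. Since $d\ge2$, dilating and then moving the balls one at a time shows that $G$ is connected. Where $f_{ij}=0$, its gradient has norm $r_{ij}(\sigma_i^2+\sigma_j^2)^{1/2}$. To find $u$ we follow~\cite{FKRZ24}: dilate each connected group of touching balls at unit rate about one of its centres. Every ball moves at speed at most $n$, and every vanishing $f_{ij}$ increases at rate $r_{ij}^2$. This provides the constant $a$. Summing over $n$ and over the types gives the assertion about $\nu$. \qed

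\subsection{Proof of Lemma~\ref{lem:regular}: the paths determine the local times}\label{app:local}

Fix the number and the types of the balls, and start from Lebesgue measure on the allowed positions. For an interacting pair $e=\{i,j\}$, put $g_e(x)=|x_i-x_j|-r_e$. Write~\eqref{eq:S} as
\[
dX=dw+\Sigma\,dK,\qquad dK=\sum_er_e\nabla g_e(X)\,dL_e,
\]
where $\Sigma$ multiplies the $i$th component by $\sigma_i^2$. The path $K$ is determined by $w$, and every admissible choice of local times satisfies
\begin{equation}\label{eq:virial}
X\cdot dK=\sum_er_e^2\,dL_e .
\end{equation}

Let $g$ be a linear combination of one or two of the $g_e$, with positive coefficients. Then $g(X)$ is a non-negative continuous semimartingale, and by stationarity it spends zero time at $0$. The two standard expressions for its local time at $0$ \cite[Chapter~VI, Theorem~1.7 and Corollary~1.9]{RY99} give, almost everywhere and for all $t$,
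\begin{equation}\label{eq:RY}
\lim_{h\downarrow0}\frac1{2h}\int_0^t\un_{g(X)<h}\,d\langle g(X)\rangle=\int_0^t\un_{g(X)=0}\,dg(X)=\int_0^t\un_{g(X)=0}\,\nabla g(X)\cdot\Sigma\,dK .
\end{equation}

First take $g=g_e+g_{e'}$ or $g=g_e+2g_{e'}$, with $e\ne e'$. In any bounded region, the allowed positions with $g<h$ have volume $O(h^2)$, since two linearly independent differences $x_i-x_j$ are confined to shells of width $h$. Also, $d\langle g(X)\rangle\le C\,ds$. By stationarity and Fatou's lemma, applied on the events $\{\max|X|\le R\}$, the limit in~\eqref{eq:RY} is zero. Comparing the two choices of $g$ shows that $\nabla g_e(X)\cdot\Sigma\,dK$ vanishes on $\{g_e(X)=g_{e'}(X)=0\}$.

Consider the set of times at which at least two pairs touch. On this set, $dK$ is a combination of the gradients of the vanishing $g_e$, and we have just seen that it is $\Sigma$-orthogonal to each of them. So $dK=0$ there, and by~\eqref{eq:virial} no local time charges this set. It follows that $r_e^2\,dL_e=\un_{g_e(X)=0}\,X\cdot dK$, which proves uniqueness.

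Now take $g=g_e$. Then $d\langle g(X)\rangle=(\sigma_i^2+\sigma_j^2)\,ds$, while the right side of~\eqref{eq:RY} equals $(\sigma_i^2+\sigma_j^2)\,r_eL_e(t)$. This is~\eqref{eq:occ}. \qed

\subsection{Proof of Lemma~\ref{lem:modulus}: a modulus of continuity}\label{app:modulus}

Let $\bx$ have law $\mu$. By stationarity and the covering by overlapping intervals in Section~\ref{sec:iterate}, it is enough to treat $X=X(\Xi)$ on $[0,\delta_0]$. Define $\Xi^*$ and $\Phi$ cluster by cluster. Then $\Xi=\Phi(X)$ and $\Xi^*=\Phi(\widehat X)$ have the same law by Proposition~\ref{prop:rev}, so both satisfy (G2) almost surely.

Put $\gamma=1/(4p)$ and $\rho_i=\max_t|X_i(t)|$. By~\eqref{eq:LZ}, all but finitely many $i$ satisfy
\[
\|X_i\|\le\tfrac12\big(|X_i(0)|^\gamma+|X_i(\delta_0)|^\gamma\big)\le\rho_i^\gamma .
\]
For such an $i$, the bound $|X_i(t)|\le m^p$ gives $\rho_i\le m^p+\rho_i^\gamma$, hence $\rho_i\le2m^p$ when $m\ge2$. If $|t-s|\le1/m$, then
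\[
|X_i(t)-X_i(s)|\le(2m^p)^\gamma m^{-1/3}\le2m^{-1/12},
\]
which tends to $0$. The finitely many remaining paths are uniformly continuous. Fubini's theorem gives the statement for $\mu$-almost every $\bx$. \qed

{\small
\begin{thebibliography}{FKRZ24}

\bibitem[AO54]{AO54} S.~Asakura and F.~Oosawa. On interaction between two bodies immersed in a solution of macromolecules. \emph{J. Chem. Phys.} 22 (1954), 1255--1256.

\bibitem[Ber93]{vdB93} J.~van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} 152 (1993), 161--166.

\bibitem[BGSS22]{BGSS22} T.~Bodineau, I.~Gallagher, L.~Saint-Raymond and S.~Simonella. Cluster expansion for a dilute hard sphere gas dynamics. \emph{J. Math. Phys.} 63 (2022). arXiv:2205.04110.

\bibitem[DK95]{DK95} C.~Dress and W.~Krauth. Cluster algorithm for hard spheres and related systems. \emph{J. Phys. A} 28 (1995), L597--L601.

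\bibitem[Fra10]{Fra10} M.~Fradon. Brownian dynamics of globules. \emph{Electron. J. Probab.} 15 (2010). arXiv:0910.5394.

\bibitem[Fra13]{Fra13} M.~Fradon. Stochastic differential equations on domains defined by multiple constraints. \emph{Electron. Commun. Probab.} 18 (2013), no.~26, 1--13.

\bibitem[FKRZ24]{FKRZ24} M.~Fradon, J.~Kern, S.~R{\oe}lly and A.~Zass. Diffusion dynamics for an infinite system of two-type spheres and the associated depletion effect. \emph{Stochastic Process. Appl.} 171 (2024). arXiv:2306.02672.

\bibitem[FRT00]{FRT00} M.~Fradon, S.~R{\oe}lly and H.~Tanemura. An infinite system of Brownian balls with infinite range interaction. \emph{Stochastic Process. Appl.} 90 (2000), 43--66.

\bibitem[FZ25]{FZ25} M.~Fradon and A.~Zass. Infinite-dimensional diffusions and depletion interaction for a model of colloids. arXiv:2502.15628.

\bibitem[Geo76]{Geo76} H.-O.~Georgii. Canonical and grand canonical Gibbs states for continuum systems. \emph{Comm. Math. Phys.} 48 (1976), 31--51.

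\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[LZ88]{LZ88} T.\,J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem[NZ79]{NZ79} X.\,X.~Nguyen and H.~Zessin. Integral and differential characterizations of the Gibbs process. \emph{Math. Nachr.} 88 (1979), 105--115.

\bibitem[RY99]{RY99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem[Sai87]{Sai87} Y.~Saisho. Stochastic differential equations for multi-dimensional domain with reflecting boundary. \emph{Probab. Theory Related Fields} 74 (1987), 455--477.

\bibitem[ST86]{ST86} Y.~Saisho and H.~Tanaka. Stochastic differential equations for mutually reflecting Brownian balls. \emph{Osaka J. Math.} 23 (1986), 725--740.

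\bibitem[ST87]{ST87} Y.~Saisho and H.~Tanaka. On the symmetry of a reflecting Brownian motion defined by Skorohod's equation for a multi-dimensional domain. \emph{Tokyo J. Math.} 10 (1987), 419--435.

\bibitem[Sin74]{Sin74} Ya.\,G.~Sinai. Construction of cluster dynamics for dynamical systems of statistical mechanics. \emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.} 29 (1974), 152--158.

\bibitem[Tan96]{Tan96} H.~Tanemura. A system of infinitely many mutually reflecting Brownian balls in $\R^d$. \emph{Probab. Theory Related Fields} 104 (1996), 399--426.

\bibitem[Tan22]{Tan22} H.~Tanemura. Infinite particle systems with hard-core and long-range interaction. arXiv:2112.11009.

\bibitem[Vri76]{Vr76} A.~Vrij. Polymers at interfaces and the interactions in colloidal dispersions. \emph{Pure Appl. Chem.} 48 (1976), 471--483.

\end{thebibliography}
}

\end{document}
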